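\documentclass{amsart}
\usepackage{amsmath, amssymb}
\title{Betti numbers of bipartite graph ideals via localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\field}{{\bf k}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\mindeg}{mindeg}

\begin{document}

\begin{abstract}
We give a short proof, by a single localization, of Goff's theorem that Ferrers graphs minimize the Betti numbers of bipartite edge ideals with prescribed degrees on one side.
\end{abstract}


\maketitle

\section{Introduction and preliminaries}

Upper bounds on the Betti numbers of a monomial ideal can be read off from any free resolution, while lower bounds require showing that certain syzygies are unavoidable. For edge ideals of bipartite graphs, a sharp lower bound was conjectured by Nagel and Reiner \cite[Conjecture 1.2]{NR} and proved by Goff \cite{Goff}. Goff's proof, the only earlier one we know of, constructs homology classes in induced subcomplexes by an induction on the size of a smallest covering set, with a case distinction and a Mayer--Vietoris sequence at each step. In this note we replace that construction by one observation: after inverting the variables outside a smallest neighborhood, the only complexes left to examine are disjoint unions of two simplices.

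We first fix notation. Let $\field$ be any field, let $X=\{x_1,\ldots,x_n\}$ and $Y=\{y_1,\ldots,y_m\}$, and let $S=\field[X\sqcup Y]$. The minimal $\mathbb{Z}^{n+m}$-graded free resolution $F$ of a squarefree monomial ideal $L\subset S$ has all its basis elements in squarefree degrees, which we identify with subsets $W\subseteq X\sqcup Y$. For $i\geq 0$, the number of basis elements of $F_i$ of degree $W$ is $\beta_{i,W}(L)=\dim_\field\Tor_i^S(L,\field)_W$. We also use the coarser $\mathbb{Z}^n$-grading in which $\deg x_j=e_j$ and every variable in $Y$ has degree $0$. In this grading, the number of basis elements of $F_i$ of degree $X'\subseteq X$ is
\begin{equation}\label{coarse}
\beta_{i,X',\bullet}(L)=\dim_\field\Tor_i^S(L,\field)_{X'}=\sum_{Y'\subseteq Y}\beta_{i,X'\sqcup Y'}(L).
\end{equation}

Let $G$ be a bipartite graph with parts $X$ and $Y$, and write $N(x)\subseteq Y$ for the set of neighbors of $x\in X$ in $G$. The \emph{edge ideal} of $G$ is
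\[ I=(xy : x\in X,\ y\in N(x)). \]
The \emph{Ferrers graph} $H$ associated with $G$ joins each $x\in X$ to $y_1,\ldots,y_{|N(x)|}$. Its edge ideal $J$ is the associated \emph{Ferrers ideal}; such ideals were studied by Corso and Nagel \cite{CN}. The result we reprove is the following.

\begin{theorem}[Goff \cite{Goff}]\label{main}
The inequality $\beta_{i,X',\bullet}(I)\geq\beta_{i,X',\bullet}(J)$ holds for every $i\geq 0$ and every $X'\subseteq X$.
\end{theorem}

Apart from the exactness of localization, the only tool we need is Hochster's formula. For a squarefree monomial ideal $L$, let $\Delta(L)$ be the simplicial complex whose faces are the sets of variables whose product is not in $L$. In particular, a variable that belongs to $L$ lies in no face. For a complex $\Gamma$, let $\Gamma[W]$ consist of the faces contained in $W$. Hochster's formula \cite[Corollary 5.12]{MS}, valid over every field, says that
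\begin{equation}\label{hochster}
\beta_{i,W}(L)=\dim_\field\tilde H_{|W|-i-2}(\Delta(L)[W];\field).
\end{equation}
We apply it only to contractible complexes, which have no reduced homology, and to disjoint unions of two nonempty simplices, whose reduced homology is one-dimensional and lies in degree $0$.

It is standard that Betti numbers cannot increase under localization. For the localization of monomial ideals see Miller \cite[Section 4]{Miller}, and for a closely related statement about colon ideals see Kummini \cite[Lemma 2.2]{Kummini}. The combinatorial counterpart, passing to links, is used by Goff in \cite{GoffForest} to bound Betti numbers of forest ideals. Our contribution is only to notice that one well-chosen localization proves Theorem \ref{main}.

\section{Lower bound via localization}\label{lower}

For nonempty $X'\subseteq X$, put $\mindeg(X')=\min_{x\in X'}|N(x)|$. The right-hand side of Theorem \ref{main} was computed by Nagel and Reiner, and \cite{Goff} quotes their formula. We include a proof to keep this note self-contained. The retraction in it is an instance of Engstr\"om's fold lemma \cite{Engstrom}; see also the topological treatment of Ferrers graphs in \cite[Section 3.2]{DE}.

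\begin{proposition}[{\cite[Proposition 2.18]{NR}}]\label{ferrers}
Let $X'\subseteq X$ be nonempty, and put $d=\mindeg(X')$ and $p=i-|X'|+2$. Then $\beta_{i,X',\bullet}(J)$ equals $\binom{d}{p}$ if $p\geq 1$, and $0$ otherwise.
\end{proposition}

\begin{proof}
Choose $v\in X'$ of degree $d$. Its neighborhood in $H$ is $D=\{y_1,\ldots,y_d\}$, and every vertex of $X'$ is adjacent in $H$ to all of $D$. Let $Y'\subseteq Y$ and $\Gamma=\Delta(J)[X'\sqcup Y']$. A face of $\Gamma$ that meets $X'$ avoids $D$, so it remains a face when $v$ is added. Hence moving each vertex of $X'$ linearly to $v$ is a deformation retraction of $\Gamma$ onto $\Gamma[\{v\}\sqcup Y']$. The latter complex is a point if $Y'=\emptyset$, a cone with apex $y$ if some $y\in Y'$ lies outside $D$, and the disjoint union of a point and a nonempty simplex otherwise. By (\ref{hochster}), $\beta_{i,X'\sqcup Y'}(J)$ is $1$ if $\emptyset\neq Y'\subseteq D$ and $|Y'|=p$, and is $0$ in all other cases. Now sum over $Y'$.
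\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $J\subseteq(X)$, we have $\beta_{i,\emptyset,\bullet}(J)=0$. So by Proposition \ref{ferrers} we may assume that $X'\neq\emptyset$ and $p=i-|X'|+2\geq 1$, and we must show that $\beta_{i,X',\bullet}(I)\geq\binom{d}{p}$, where $d=\mindeg(X')$. Choose $v\in X'$ of degree $d$, and set
\[ N=N(v),\qquad K=\field(Y\setminus N),\qquad S'=K[X\sqcup N],\qquad I'=IS'. \]

The ring $S'$ is obtained from $S$ by inverting the nonzero polynomials in the variables $Y\setminus N$, all of which have degree $0$ in the $\mathbb{Z}^n$-grading. Thus the minimal free resolution of $I$ localizes to a $\mathbb{Z}^n$-graded free resolution of $I'$ whose basis elements have the same degrees. Computing $\Tor^{S'}_i(I',K)$ from this possibly nonminimal resolution gives
\begin{equation}\label{localize}
\beta_{i,X',\bullet}(I)\geq\beta_{i,X',\bullet}(I'),
\end{equation}
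where $I'$ is regarded as a squarefree monomial ideal over the field $K$.

Let $A=\{x\in X' : N(x)=N\}$, a set containing $v$. Each $x\in X'\setminus A$ has degree at least $|N|$, and therefore has a neighbor outside $N$. That neighbor is a unit in $S'$, so $x\in I'$. On the other hand, the generators of $I'$ that involve a variable in $A$ are exactly the products $xy$ with $x\in A$ and $y\in N$. Consequently, for every $p$-element subset $Y'\subseteq N$, the complex $\Delta(I')[X'\sqcup Y']$ is the disjoint union of the simplices on $A$ and on $Y'$. Since $|X'|+p-i-2=0$, formula (\ref{hochster}) gives $\beta_{i,X'\sqcup Y'}(I')=1$. There are $\binom{d}{p}$ such subsets, so (\ref{coarse}) and (\ref{localize}) complete the proof.
\end{proof}

For example, let $G$ be the hexagon with $N(x_1)=\{y_1,y_2\}$, $N(x_2)=\{y_2,y_3\}$ and $N(x_3)=\{y_1,y_3\}$, and take $X'=X$ and $v=x_1$. Inverting $y_3$ gives $I'=(x_1y_1,\,x_1y_2,\,x_2,\,x_3)$, whence $\beta_{2,X,\bullet}(I)\geq 2$ and $\beta_{3,X,\bullet}(I)\geq 1$.

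\section{Remarks and conclusions}

The same argument recovers the finer statement that is proved by induction in \cite{Goff}. The lower bound above used only that $N=N(v)$ is minimal under inclusion among the neighborhoods of the vertices of $X'$. Moreover, the localization preserves the grading by all the variables in $X\sqcup N$. Using that grading in (\ref{localize}), we obtain, for every such $N$ and every nonempty $Y_1\subseteq N$,
\[ \sum_{\substack{Y'\subseteq Y\\ Y'\cap N=Y_1}}\beta_{|X'|+|Y_1|-2,\;X'\sqcup Y'}(I)\geq 1. \]
Goff's induction searches for a set $Y'$ that contributes to this sum. Localization bounds the whole sum at once, so no such set has to be found.

Finally, we recall the consequence for total Betti numbers drawn in \cite{Goff}. Order the $2$-element sets of positive integers colexicographically, that is, by their larger element and then by their smaller one. Let $C_g$ be the ideal generated by the monomials $z_az_b$, where $\{a,b\}$ runs over the first $g$ of these sets.

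\begin{corollary}[Goff \cite{Goff}]
If $I$ is the edge ideal of a bipartite graph with $g$ edges, then $\beta_i(I)\geq\beta_i(C_g)$ for all $i$.
\end{corollary}

\begin{proof}
Summing Theorem \ref{main} over $X'$ gives $\beta_i(I)\geq\beta_i(J)$. The Ferrers ideal $J$ also has $g$ minimal generators, and every such Ferrers ideal satisfies $\beta_i(J)\geq\beta_i(C_g)$ by \cite[Proposition 4.2]{NR}.
\end{proof}

\end{document}
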